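\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\newcommand{\XC}{\mathcal X}
\newcommand{\YC}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathbb U}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\EROT}{E\!ROT^\lambda}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hr}{\hat r}
\newcommand{\hs}{\hat s}
\newcommand{\hp}{\hat\pi}
\newcommand{\tp}{\tilde\pi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Limit Distributions for Empirical Entropic Optimal Transport with Unbounded Costs}
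\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove central limit theorems for the empirical entropic optimal transport value and plan when the cost is unbounded in both arguments. For the squared Euclidean cost on $\R^d$ the value is asymptotically normal under moments of order greater than $\max(4,d)$, and this exponent is optimal. For the plan, sub-Weibull tails of any order suffice, whereas finiteness of all moments does not when $d\geq2$. The threshold lies, up to powers, at half-exponential tails. For general costs we prove the limit law conjectured by Harchaoui, Liu and Pal whenever the population plan has a square integrable density. On countable spaces these results lead to a necessary and sufficient condition for weak convergence of the plan in weighted $\ell^1$-spaces.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} Optimal transport, entropy regularization, central limit theorem, unbounded costs

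\noindent\textbf{\textit{MSC 2020 subject classification:}} 60B12, 60F05, 62E20, 49Q22

\section{Introduction}

Entropy regularized optimal transport (EROT) has been a standard tool of data analysis since the work of \citet{cuturi}. It is usually computed from samples, so confidence statements require limit distributions. These are well understood for bounded costs. Many costs in use, beginning with the squared Euclidean distance, are unbounded.

Let $r$ and $s$ be probability measures on Polish spaces $\XC$ and $\YC$, and let $c$ be a measurable cost function with
\begin{equation}\label{eq:dom}
0\leq c(x,y)\leq a(x)+b(y),\qquad a\in L^1(r),\quad b\in L^1(s),\quad a,b\geq1.
\end{equation}
For $\lambda>0$ the \emph{EROT value} is
\begin{equation}\label{eq:EROT}
\EROT(r,s):=\min_{\gamma\in\Pi(r,s)}\ \ip c\gamma+\lambda\operatorname{KL}(\gamma\,|\,r\otimes s),\tag{EROT}
\end{equation}
where $\Pi(r,s)$ is the set of couplings. The minimizer $\pi$ is the \emph{EROT plan}, and $\xi$ denotes its density with respect to $r\otimes s$. Let $\hr$ and $\hs$ be the empirical measures of independent i.i.d.\ samples of sizes $n$ and $m$ from $r$ and $s$, and let $\hp$ be their EROT plan. Throughout, $n\to\infty$. In the \emph{two-sample case}, $m/(n+m)\to\delta\in(0,1)$ and $N:=nm/(n+m)$. In the \emph{one-sample case}, $\hs:=s$, $\delta:=1$ and $N:=n$.

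Gaussian limits on finite spaces are due to \citet{bigot} and \citet{klatt}. Our starting point is the work of \citet{hkm} on countable spaces. They treat the value under exponential moments combined with weighted versions of the Borisov--Dudley--Durst (BDD) condition $\sum_x\sqrt{r_x}<\infty$. For the plan they also need $a$ in \eqref{eq:dom} to be bounded, possibly after subtracting a function $f(x)+g(y)$ from $c$. They ask whether the exponential terms can be omitted, and what happens to the plan for general unbounded costs.

On $\R^d$ with squared Euclidean cost, the value is asymptotically normal for sub-Gaussian measures \citep{mena,delbarrio,goldfelda}. \citet{han} obtain the rate $n^{-1/2}$, up to logarithms, for radial costs and exponential tails. For the plan, \citet{hlp} proved a limit theorem for a different estimator when $\xi\in L^2(r\otimes s)$, and conjectured that it holds for $\hp$. This was confirmed for smooth costs on compact sets \citep{gln,goldfeldb} and then for all bounded costs \citep{gh}; see \citet{arenas} for uniform versions. \citet{gh} leave unbounded costs open, the main obstacle being a spectral gap. To our knowledge, the limit law of the plan was unknown even for the squared Euclidean cost and sub-Gaussian measures.

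We establish, for every $\lambda>0$, the limit laws
\begin{align}
\sqrt N\big(\EROT(\hr,\hs)-\EROT(r,s)\big)&\xrightarrow{\ \mathcal D\ }\mathcal N\big(0,\delta\Var_r\alpha+(1-\delta)\Var_s\beta\big),\label{eq:cltvalue}\\
\sqrt N\ip\eta{\hp-\pi}&\xrightarrow{\ \mathcal D\ }\mathcal N\big(0,\delta\Var_r\phi+(1-\delta)\Var_s\psi\big)\label{eq:cltplan}
\end{align}
under the conditions of Table~\ref{tab}. Here $(\alpha,\beta)$ are the EROT potentials, and $\phi(x)+\psi(y)$ is the best approximation of this form to $\eta$ in $L^2(\pi)$. The counterexamples in the last column are supported on lattices. They answer the first question of \citet{hkm} in two parts: the exponential terms can be omitted for the value, but weighted BDD conditions alone do not suffice for the plan.

\begin{table}[ht]
\centering\small
\caption{Main special cases. Moment conditions concern both measures, and $\Lambda$ satisfies $\Lambda\circ\Lambda=\exp$. The last row refers to the two-sample case.}\label{tab}
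\begin{tabular}{llll}
\hline
&Cost&Sufficient&Not sufficient\\ \hline
Value&$|x-y|^2$ on $\R^d$&moment $q>\max(4,d)$&moment $q<\max(4,d)$\\
Value&any, countable spaces&$\sum a\sqrt r+\sum b\sqrt s<\infty$&\\
Plan&$|x-y|^p$ on $\R^d$&$\Lambda(|x|^K)\in L^K$ for all $K$&$\Lambda(|x|)\in L^1$ ($p=2$, $d\geq2$)\\
Plan&any&$\xi\in L^2$&$\xi\in L^\theta$ for all $\theta<2$\\ \hline
\end{tabular}
\end{table}

We compare $\hp$ with $\xi\cdot\hr\otimes\hs$ in empirical norms, following \citet{rs} and \citet{stromme}. The latter also bounds $\xi$ through covering numbers, an idea we use locally. That consistency of the potentials improves such bounds from $O(n^{-1/2})$ to $o(n^{-1/2})$ was used for bounded costs by \citet{gns}. The main new ingredient for the plan is a level set estimate for $\phi$ and $\psi$ which needs no spectral gap (Proposition~\ref{prop:proj}). For the value we split the population plan into pieces, as \citet{staudt} do for unregularized transport. To reach the optimal exponent we combine this with the rounding scheme of \citet{awr}, Minty's coordinate $x+y$ (used for EROT by \citealp{cpt}), and a dyadic argument as in \citet{fg}.

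Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:main} contains the limit theorems and their sharpness, and Section~\ref{sec:ex} gives examples. The underlying estimates are stated in Section~\ref{sec:sens}, and Section~\ref{sec:disc} lists what remains open. The limit theorems are proved where they are stated. The auxiliary results and counterexamples are proved in the appendix.

\paragraph*{Notation}
We write $\ip f\rho=\int f\dd\rho$, and call $(f\oplus g)(x,y)=f(x)+g(y)$ a \emph{direct sum}. For a function on $\XC$ or $\YC$, $\|\cdot\|_\theta$ is the norm of $L^\theta(\hr)$ or $L^\theta(\hs)$. For a function $k$ on $\XC\times\YC$ we set
\[
[k]_\theta:=\Big(\int\|k(x,\cdot)\|_{L^2(s)}^\theta\dd r(x)\Big)^{1/\theta}+\Big(\int\|k(\cdot,y)\|_{L^2(r)}^\theta\dd s(y)\Big)^{1/\theta}.
\]
Constants $C$ do not depend on the samples or their sizes and may change from line to line.

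\section{Preliminaries on Entropic Optimal Transport}\label{sec:prelim}

Dividing $c$ by $\lambda$, or rescaling $\R^d$ in the Euclidean case, we assume from now on that $\lambda=1$. Adding an integrable direct sum to $c$ leaves the plans unchanged and adds a linear term to the value. Hence non-negativity in \eqref{eq:dom} is only a normalization.

\begin{proposition}[{\citealp[Theorems 4.2 and 4.7]{nutz}}]\label{prop:dual}
Under \eqref{eq:dom}, problem \eqref{eq:EROT} has a unique minimizer. Its density is $\xi=e^{\alpha\oplus\beta-c}$ with potentials $\alpha\in L^1(r)$, $\beta\in L^1(s)$, unique up to a constant shift, and $\EROT(r,s)=\ip\alpha r+\ip\beta s$. Conversely, a coupling whose density has this form is the minimizer.
\end{proposition}

Let $(\hat\alpha,\hat\beta)$ be potentials for $(\hr,\hs)$ and put
\[
u:=\hat\alpha-\alpha,\qquad v:=\hat\beta-\beta,\qquad w:=u\oplus v,\qquad\tp:=\xi\cdot\hr\otimes\hs.
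\]
We choose the shift so that $0$ is an $\hr$-median of $u$. Note that $\hp=e^w\tp$ and $\E\tp=\pi$. For $k\in L^1(r\otimes s)$ define
\begin{gather*}
\omega_k(x):=\ip{k(x,\cdot)}{\hs-s},\qquad\omega_k'(y):=\ip{k(\cdot,y)}{\hr-r},\\
\U(k):=\ip k{(\hr-r)\otimes(\hs-s)}.
\end{gather*}
With $\omega:=\omega_\xi$ and $\omega':=\omega'_\xi$, the measure $\tp$ has marginals $(1+\omega)\hr$ and $(1+\omega')\hs$ and total mass $1+\U(\xi)$. Consider
\[
D:=\int(we^w-e^w+1)\dd\tp,\qquad J:=\int w(e^w-1)\dd\tp=D+\int(e^w-1-w)\dd\tp.
\]
All three integrands are non-negative. Since $w$ is a direct sum and $\hp\in\Pi(\hr,\hs)$,
\begin{gather}
\EROT(\hr,\hs)=\ip\alpha\hr+\ip\beta\hs+D-\U(\xi),\label{eq:D}\\
J=-\ip{u\omega}\hr-\ip{v\omega'}\hs.\label{eq:J}
\end{gather}
In the one-sample case these integrals are almost surely finite, because $|\hat\beta|\leq b+\|\hat\alpha\|_\infty$.

\begin{lemma}[Bounds for potentials]\label{lem:pot}
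We may take $\alpha\leq a+C$ and $\beta\leq b+C$ everywhere, and for all $t$,
\[
r(\alpha\leq-t)\leq2s(b>t-C),\qquad s(\beta\leq-t)\leq2r(a>t-C).
\]
The same holds for $(\hat\alpha,\hat\beta,\hr,\hs)$ with $C$ replaced by some $0\leq C_n=O_P(1)$. In particular, if $a\in L^q(r)$ and $b\in L^q(s)$, then $\alpha\in L^q(r)$, $\beta\in L^q(s)$ and $\|u\|_q+\|v\|_q=O_P(1)$.
\end{lemma}

\begin{lemma}[Sampling errors]\label{lem:err}\leavevmode
\begin{enumerate}
\item[(i)] For $\theta\in[1,2]$ we have $\E\|\omega_k\|_\theta+\E\|\omega_k'\|_\theta\leq[k]_\theta/\sqrt N$.
\item[(ii)] We have $\E|\U(k)|\leq\min(4\|k\|_{L^1(r\otimes s)},\|k\|_{L^2(r\otimes s)}/N)$. If $[k]_1<\infty$ or $k\in L^{4/3}(r\otimes s)$, then $\U(k)=o_P(N^{-1/2})$.
\item[(iii)] For every $\varepsilon>0$, $\ \||u|\wedge1\|_2^2+\||v|\wedge1\|_2^2\leq32D/\varepsilon+8\,(\hr\otimes\hs)(\xi<\varepsilon)$. In particular, the left-hand side is $o_P(1)$ if $D=o_P(1)$.
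\end{enumerate}
\end{lemma}

The cost enters further through $\Gamma:=c(x,y')+c(x',y)-c(x,y)-c(x',y')$ and the identity
\begin{equation}\label{eq:cyc}
\xi(x,y)\,\xi(x',y')=e^{\Gamma}\,\xi(x,y')\,\xi(x',y).
\end{equation}
A measurable rectangle $Q=A\times B$ is a \emph{$\kappa$-cell} if $|\Gamma|\leq\kappa$ for all $x,x'\in A$ and $y,y'\in B$. For $S\subseteq\XC\times\YC$ we write $p_S:=\int\one_S\,\xi\dd s$ and $p_S':=\int\one_S\,\xi\dd r$. Both are at most one almost everywhere.

\begin{lemma}[Cells]\label{lem:cell}
Let $Q$ be a $\kappa$-cell.
\begin{enumerate}
\item[(i)] Let $\gamma=\xi\cdot\rho\otimes\sigma$ for probability measures $\rho,\sigma$, with $0<\gamma(Q)<\infty$. Then $\gamma|_Q/\gamma(Q)$ lies between $e^{-\kappa}$ and $e^\kappa$ times the product of its marginals.
\item[(ii)] If $\pi(Q)>0$ and $\theta\in[1,2)$, then $[k\xi\one_Q]_\theta\leq2e^{\kappa/2}\pi(Q)^{1/\theta-1}\|k\one_Q\|_{L^2(\pi)}$ for every $k$.
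\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{Distributional Limits for the Value}

\begin{theorem}[Limit law for the value]\label{thm:value}
Assume one of the following conditions.
\begin{enumerate}
\item[(V1)] We are in the two-sample case and $\xi\in L^2(r\otimes s)$.
\item[(V2)] $\int_0^\infty[\xi\one_{\{a\oplus b>t\}}]_1\dd t<\infty$.
\item[(V3)] $\XC=\YC=\R^d$, $c(x,y)=|x-y|^2$, and $r,s$ have finite moments of some order $q>\max(4,d)$.
\end{enumerate}
Then
\[
\EROT(\hr,\hs)-\EROT(r,s)=\ip\alpha{\hr-r}+\ip\beta{\hs-s}+o_P(N^{-1/2}).
\]
Hence \eqref{eq:cltvalue} holds if $\alpha\in L^2(r)$ and $\beta\in L^2(s)$. This is the case if $a\in L^2(r)$ and $b\in L^2(s)$, and in particular under (V3).
\end{theorem}

\begin{proof}
Propositions~\ref{prop:L2} and~\ref{prop:D} give $D=o_P(N^{-1/2})$ and $[\xi]_1<\infty$. The expansion follows from \eqref{eq:D} and Lemma~\ref{lem:err}(ii). The rest follows from Lemma~\ref{lem:pot} and the classical central limit theorem.
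\end{proof}

\begin{theorem}[Sharpness for the value]\label{thm:valuesharp}
Let $c(x,y)=|x-y|^2$ and $2\leq q<\max(4,d)$. There are $r,s$ on $\Z^d$ with finite moments of order $q$ such that, for $m=n$, the sequence $\sqrt n(\EROT(\hr,\hs)-\EROT(r,s))$ is not tight.
\end{theorem}

\subsection{Distributional Limits for the Plan}

A \emph{growth function} is a continuous, strictly increasing $\Lambda\colon[0,\infty)\to(0,\infty)$ with $\Lambda(t)\geq t$ and $\Lambda(t)/t^K\to\infty$ as $t\to\infty$ for every $K$. The relevant condition is
\begin{equation}\label{eq:half}
\Lambda(\Lambda(t))\geq e^t\quad\text{for all large }t.
\end{equation}
Equality is possible. Set $\Lambda(t)=t+1/2$ on $[0,1/2]$ and extend by $\Lambda\circ\Lambda=\exp$. Then $\Lambda(e^t)=e^{\Lambda(t)}$, which first gives $\Lambda(t)\geq t+1/2$ everywhere and then, applied three times, superpolynomial growth.

\begin{definition}
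Fix a growth function $\Lambda$. A function $f$ on $\XC$ is \emph{moderate} if $\int\Lambda(|f|^K)^K\dd r<\infty$ for all $K\geq1$, and likewise on $\YC$. A function on $\XC\times\YC$ is moderate if its modulus is bounded by a direct sum of moderate functions.
\end{definition}

Moderate functions are closed under sums and products. The choice $\Lambda(t)=\exp\exp\sqrt{\log t}$ for large $t$ satisfies \eqref{eq:half}. For this choice every \emph{sub-Weibull} function, that is, every $f$ with $\int\exp(|f|^\varepsilon)\dd r<\infty$ for some $\varepsilon>0$, is moderate. We consider two settings, each with its class of \emph{admissible} functions.
\begin{enumerate}
\item[(P1)] We are in the two-sample case and $\xi\in L^2(r\otimes s)$. The admissible functions are those in $L^2(\pi)$.
\item[(P2)] The growth function satisfies \eqref{eq:half} and $c$ is moderate. Moreover, for some $\kappa$ there is a partition of $\XC\times\YC$ into $\kappa$-cells $Q_1,Q_2,\dots$ whose index function $\iota:=\sum_jj\one_{Q_j}$ is moderate. The admissible functions are the moderate ones.
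\end{enumerate}

\begin{theorem}[Limit law for the plan]\label{thm:plan}
Assume (P1) or (P2), and let $\eta$ be admissible. There are $\phi\in L^2(r)$ and $\psi\in L^2(s)$ such that $\tilde\eta:=\eta-\phi\oplus\psi$ satisfies
\begin{equation}\label{eq:poisson}
\E_\pi[\tilde\eta(X,Y)\mid X]=\E_\pi[\tilde\eta(X,Y)\mid Y]=0.
\end{equation}
With these functions,
\begin{equation}\label{eq:lin}
\ip\eta{\hp-\pi}=\ip\phi{\hr-r}+\ip\psi{\hs-s}+o_P(N^{-1/2}),
\end{equation}
so that \eqref{eq:cltplan} holds. Furthermore,
\begin{equation}\label{eq:tv}
\int|\eta|\dd|\hp-\tp|=O_P(N^{-1/2}).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1 - Setting (P1).} By Proposition~\ref{prop:L2} we can project $\eta$ onto $L^2(r)\oplus L^2(s)$, which gives \eqref{eq:poisson}. The same proposition and the Cauchy--Schwarz inequality give \eqref{eq:tv}. By \eqref{eq:poisson}, the remainder in \eqref{eq:lin} is
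\[
\ip{\tilde\eta}\hp=\U(\tilde\eta\xi)+\int\tilde\eta(e^w-1)\dd\tp.
\]
H\"older's inequality on $r\otimes s$ yields $\int|\tilde\eta\xi|^{4/3}\leq(\int\tilde\eta^2\xi)^{2/3}(\int\xi^2)^{1/3}<\infty$. So the first term is $o_P(N^{-1/2})$ by Lemma~\ref{lem:err}(ii). Write $\tilde\eta=\eta_1+\eta_2$ with $\eta_1$ bounded and $\|\eta_2\|_{L^2(\pi)}\leq\varepsilon$. Up to an error of at most $J\sup|\eta_1|$, the second term equals
\[
\int\eta_2(e^w-1)\dd\tp+\big\langle u(\omega_{\eta_1\xi}-\E_\pi[\eta_2|X]),\hr\big\rangle+\big\langle v(\omega'_{\eta_1\xi}-\E_\pi[\eta_2|Y]),\hs\big\rangle.
\]
By Proposition~\ref{prop:L2} and Lemma~\ref{lem:err}(i), it is therefore bounded by $O_P(N^{-1/2})Z_\varepsilon+O_P(N^{-1})$, where the first factor does not depend on $\varepsilon$ and $\E Z_\varepsilon\leq3\varepsilon$. Letting $\varepsilon\to0$ proves \eqref{eq:lin}.

\emph{Step 2 - Expansion in setting (P2).} Put $\Theta:=\iota+|\eta|$, and let $L\to\infty$ be as in Proposition~\ref{prop:J}. Apply Proposition~\ref{prop:proj} with $\gamma=\pi$. This gives \eqref{eq:poisson} with $\tilde\eta\in L^{12}(\pi)$, as well as $\phi_L,\psi_L,R_L$ with $\|R_L\|_{L^{3/2}(\pi)}=O(N^{-1})$. Now
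\[
\ip\eta{\hp-\pi}=\ip{\phi_L}{\hr-r}+\ip{\psi_L}{\hs-s}-\ip{R_L}\pi+\int(\tilde\eta+R_L)e^w\dd\tp.
\]
Since $\phi_L\to\phi$ in $L^2(r)$ and $\psi_L\to\psi$ in $L^2(s)$, only the last integral needs attention. We have $|\tilde\eta+R_L|=|\eta-\phi_L\oplus\psi_L|\leq\Theta+CL^2$. By Proposition~\ref{prop:J}(iii) we may thus replace $e^w$ by $1+w$. H\"older's inequality and $\E\tp=\pi$ give $\int R_L(1+w)\dd\tp=O_P(N^{-1})$. Finally, by \eqref{eq:poisson},
\[
\int\tilde\eta(1+w)\dd\tp=\U(\tilde\eta\xi)+\ip{u\,\omega_{\tilde\eta\xi}}\hr+\ip{v\,\omega'_{\tilde\eta\xi}}\hs.
\]
This is $o_P(N^{-1/2})$ by Lemma~\ref{lem:err}, because $[\tilde\eta\xi]_{3/2}<\infty$ and $\|u\|_3+\|v\|_3=o_P(1)$.

\emph{Step 3 - Bound \eqref{eq:tv} in setting (P2).} By Proposition~\ref{prop:J}(iii) it suffices to bound $\int\Theta|w|\dd\tp$. Apply Proposition~\ref{prop:proj} with $\gamma=\tp$ to the function $\Theta\sign w$. The resulting random functions satisfy $\|\phi_L\|_3+\|\psi_L\|_3=O_P(1)$ and $\|R_L\|_{L^{3/2}(\tp)}=O_P(N^{-1})$. As $w$ is a direct sum, Proposition~\ref{prop:J} gives
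\[
\int\Theta|w|\dd\tp=\int(\phi\oplus\psi)w\dd\tp=\int(\phi_L\oplus\psi_L)(e^w-1)\dd\tp+o_P(N^{-1/2}).
\]
The last integral equals $-\ip{\phi_L\omega}\hr-\ip{\psi_L\omega'}\hs$, which is $O_P(N^{-1/2})$ since $[\xi]_{3/2}<\infty$.
\end{proof}

\begin{remark}[Comparison to other works]
The choice $\eta=c$ gives the limit law of the Sinkhorn cost. \citet{hlp} obtain \eqref{eq:lin} for their estimator under $\xi\in L^2(r\otimes s)$, $\eta\in L^2(\pi)$, $\eta\xi\in L^2(r\otimes s)$ and a spectral gap. Setting (P1) proves their conjecture under the first two of these assumptions. Its proof uses \eqref{eq:dom} only for the existence of potentials. It contains the limit law for bounded $c$ and $\eta$ of \citet{gh}.
\end{remark}

On countable spaces, let $\ell^1_W$ be the space of arrays with norm $\sum_{x,y}W(x,y)|h_{xy}|$.

\begin{theorem}[Limit law in weighted $\ell^1$-spaces]\label{thm:l1}
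Let $\XC,\YC$ be countable and let $r,s$ have full support. Assume (P1) or (P2), and let $W\geq1$ be admissible. Then $\sqrt N(\hp-\pi)$ converges weakly in $\ell^1_W$ if and only if
\begin{equation}\label{eq:bdd}
\sum_{x,y}W(x,y)\,\pi_{xy}\Big(\frac\delta{\sqrt{r_x}}+\frac{1-\delta}{\sqrt{s_y}}\Big)<\infty.
\end{equation}
The limit is the centered Gaussian element determined by \eqref{eq:cltplan}. For $W=1$, condition \eqref{eq:bdd} is the BDD condition for the sampled measures.
\end{theorem}

\begin{proof}
Finite-dimensional distributions converge by Theorem~\ref{thm:plan}, so the issue is tightness. There is an admissible $W'\geq W$ such that all sets $\{W'\leq tW\}$ are finite. Under (P1) this is clear. Under (P2) take $W'=W\cdot(\chi\oplus\chi')$. Here $\chi(x):=\min\{j:x\in F_j\}$ for finite sets $F_j\uparrow\XC$ with $r(F_j^c)\leq2^{-j}\Lambda((j+1)^j)^{-j}$, and $\chi'$ is defined likewise. Balls of $\ell^1_{W'}$ are relatively compact in $\ell^1_W$, so $\sqrt N(\hp-\tp)$ is tight by \eqref{eq:tv}.

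It remains to show that $\sqrt N(\tp-\pi)$ is tight exactly under \eqref{eq:bdd}. Sufficiency follows from $\E|\tp_{xy}-\pi_{xy}|\leq\pi_{xy}((nr_x)^{-1/2}+(ms_y)^{-1/2})$, where the second term is absent in the one-sample case. Conversely, under tightness $\sqrt N(\tp-\pi)$ converges to a centered Gaussian element of $\ell^1_W$. Its coordinates have variances $\pi_{xy}^2(\delta/r_x+(1-\delta)/s_y-1)$, and its norm is integrable by Fernique's theorem. Together with $\ip W\pi<\infty$ this gives \eqref{eq:bdd}.
\end{proof}

\begin{theorem}[Sharpness for the plan]\label{thm:plansharp}
Let $\Lambda$ be a growth function with $\Lambda(\Lambda(t))\leq e^t$ for large $t$, and let $c(x,y)=|x-y|^2$. There are a probability measure $r=s$ on $\Z^2$ with $\sum_x\Lambda(|x|)r_x<\infty$ and a function $|\eta|\leq1$ such that, for $m=n$, the sequence $\sqrt n\ip\eta{\hp-\pi}$ is not tight.
\end{theorem}

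\begin{remark}[Sharpness of conditions]
This measure has all moments, so it satisfies the BDD condition with every polynomial weight. Since $\xi_{xy}\leq1/r_x$, we also have $\int\xi^\theta\dd(r\otimes s)\leq\sum_xr_x^{2-\theta}<\infty$ for $1\leq\theta<2$. Thus the exponent $2$ in (P1) cannot be lowered.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{General Costs with Exponential Moments}

Lemma~\ref{lem:pot} gives $\xi\leq Ce^{a\oplus b}$, and hence $\int\xi^2\dd(r\otimes s)\leq C\int e^{a\oplus b}\dd\pi$. In the two-sample case, (V1) and (P1) therefore hold if $e^a\in L^\theta(r)$ and $e^b\in L^{\theta'}(s)$ for conjugate exponents $\theta,\theta'\in[1,\infty]$.

The two-sample result for the plan in \citet[Theorem 3.5]{hkm} concerns bounded $a$ and weights $W=\mathcal C_\XC\oplus\mathcal C_\YC$ with $\mathcal C_\XC,\mathcal C_\YC\geq1$. It requires $\sum\mathcal C_\XC\sqrt r+\sum\mathcal C_\YC\,e^{4b}\sqrt s<\infty$. In this situation $\pi_{xy}\leq Ce^{b(y)}r_xs_y$. So (P1), admissibility of $W$ and \eqref{eq:bdd} already follow from
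\[
\sum\mathcal C_\XC\sqrt r+\sum(\mathcal C_\YC+e^b)\sqrt s<\infty.
\]

\subsection{General Costs on Countable Spaces}

The sets $\{x\}\times\YC$ and $\XC\times\{y\}$ are $0$-cells. By Lemma~\ref{lem:cell}(ii),
\[
[\xi\one_{\{a\oplus b>t\}}]_1\leq2\sum_{a(x)>t/2}\sqrt{r_x}+2\sum_{b(y)>t/2}\sqrt{s_y}.
\]
Thus \eqref{eq:cltvalue} holds as soon as $\sum a\sqrt r+\sum b\sqrt s<\infty$, with no exponential moment.

Condition (V2) also holds if $\sum a\sqrt r+\sum e^{2b}s<\infty$, which covers the two-sample case of \citet[Theorem 3.2]{hkm}. Indeed, the set $\{a>t/3\}$ is treated as above. On the rest $S$ of $\{a\oplus b>t\}$ we have $b>2t/3$ and $\xi\leq Ce^{3b/2}$, so $[\xi\one_S]_1\leq2(\int_S\xi\dd\pi)^{1/2}\leq Ce^{-t/6}$.

For the plan, (P2) holds whenever $a$, $b$ and some enumeration $x_j\mapsto j$ of $\XC$ are sub-Weibull.

\subsection{Powers of a Norm}

Let $c(x,y)=\|x-y\|^p$ for a norm on $\R^d$ and $p\geq1$. Subdivide each unit lattice cube of $\R^{2d}$ at distance $R$ from the origin into cubes of side $1/\lceil(1+R)^{p-1}\rceil$. These are $\kappa$-cells for a fixed $\kappa$. Enumerating them by distance makes $\iota$ polynomially bounded. Hence (P2) holds if $|x|$ and $|y|$ are moderate for some $\Lambda$ satisfying \eqref{eq:half}. In particular, \emph{for sub-Weibull measures of any order, \eqref{eq:cltplan} holds for every measurable $\eta$ of polynomial growth.}

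For the value, moments of order $q>p(d+2)$ suffice. Indeed, for $R=2^k$ the shell $S=\{R/2<\max(|x|,|y|)\leq R\}$ is covered by $CR^{pd}$ disjoint $\kappa$-cells. Each is the product of a cube of side $R^{1-p}$ with the ball of radius $R$. Lemma~\ref{lem:cell}(ii) and the Cauchy--Schwarz inequality give $[\xi\one_S]_1\leq CR^{(pd-q)/2}$. This is summable against $R^p$, which yields (V2).

\section{Sensitivity Analysis}\label{sec:sens}

The proofs of the following estimates are in Appendix~\ref{app:sens}.

\begin{proposition}[Square integrable densities]\label{prop:L2}
Under (P1), the space $L^2(r)\oplus L^2(s)$ is closed in $L^2(\pi)$, and
\[
\|u\|_2+\|v\|_2+\|e^w-1\|_{L^2(\tp)}=O_P(N^{-1/2}),\qquad D\leq J=O_P(N^{-1}).
\]
\end{proposition}

\begin{proposition}[Remainder for the value]\label{prop:D}
Under (V2) or (V3) we have $[\xi]_1<\infty$ and $D=o_P(N^{-1/2})$.
\end{proposition}

The next result replaces the spectral gap. It is deterministic, so it applies to both $\pi$ and $\tp$.

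\begin{proposition}[Projection onto direct sums]\label{prop:proj}
Assume (P2). Let $\gamma=\xi\cdot\rho\otimes\sigma$ for probability measures $\rho,\sigma$, let $\Theta\geq\iota$, and suppose that
\[
M:=\int\Lambda(\Theta^{26})^3\dd\gamma+\int\Lambda(|\log\xi|)\dd(\rho\otimes\sigma)<\infty.
\]
Every $\eta$ with $|\eta|\leq\Theta$ has an orthogonal projection $\phi\oplus\psi$ onto the direct sums in $L^2(\gamma)$. For a suitable shift, and with $C$ depending only on $\kappa$ and $\Lambda$, the following hold.
\begin{enumerate}
\item[(i)] $\int\phi^{12}\dd\rho+\int\psi^{12}\dd\sigma\leq C(1+M)$.
\item[(ii)] For $L\geq1$ there is $\phi_L$ with $|\phi_L|\leq\min(|\phi|,CL^2)$ and $\phi_L=\phi$ on $\{|\phi|\leq L\}$, and there is an analogous $\psi_L$, such that $R_L:=\phi\oplus\psi-\phi_L\oplus\psi_L$ satisfies
\[
\|R_L\|_{L^{3/2}(\gamma)}\leq2\|\Theta\|_{L^2(\gamma)}\|\Theta\one_{\{\Theta>L\}}\|_{L^2(\gamma)}^{1/3}.
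\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Remainder for the plan]\label{prop:J}
Assume (P2), let $\Theta\geq1$ be moderate, and put $L:=\Lambda^{-1}(N)^{1/4}$.
\begin{enumerate}
\item[(i)] We have $[k\xi]_{3/2}<\infty$ for all $k\in L^{12}(\pi)$. The quantity $M$ above is finite for $\gamma=\pi$ and is $O_P(1)$ for $\gamma=\tp$.
\item[(ii)] We have $\|u\|_3+\|v\|_3=o_P(1)$ and $\|w\|_{L^3(\tp)}=O_P(1)$.
\item[(iii)] We have $\int_{\{\Theta>L\}}\Theta^2\dd(\pi+\tp+\hp)=O_P(N^{-6})$ and
\[
\int(\Theta+L^2)(e^w-1-w)\dd\tp=o_P(N^{-1/2}).
\]
\end{enumerate}
\end{proposition}

\section{Discussion}\label{sec:disc}

For unbounded costs, the value and the plan require very different tail conditions. The counterexample of Theorem~\ref{thm:plansharp} shows why. A sampling error may be passed along a long chain of light atoms, and it then changes the plan at every link.

Several points remain open. We do not settle the borderline $q=\max(4,d)$, the optimal exponent for powers $p\neq2$, or the optimal tail condition for the plan when $d=1$. For $d\geq2$ the threshold for the plan is determined only up to powers. Conditions (V1) and (P1) are restricted to two samples, so we do not recover every one-sample statement of \citet{hkm}. We also do not treat the bootstrap or vanishing regularization.

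\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:pot}]
Shift the potentials so that $\ip\alpha r=\ip\beta s\geq0$, and put $C_0:=\ip ar+\ip bs$. As in \citet{mena}, Jensen's inequality gives $\alpha=-\log\int e^{\beta-c}\dd s\leq a+C_0$ almost everywhere, and likewise $\beta\leq b+C_0$. We modify the potentials on null sets so that this holds everywhere. On $\{\alpha\leq-t\}\times\{\beta\leq t-1\}$ we have $\xi\leq e^{-1}$. Therefore
\[
r(\alpha\leq-t)\leq s(\beta>t-1)+e^{-1}r(\alpha\leq-t),
\]
which gives the first tail bound. The second is symmetric.

The same argument applies to $(\hr,\hs)$, with a constant that is $O_P(1)$. In this normalization $\|\hat\alpha\|_1\leq2\|\hat\alpha_+\|_1=O_P(1)$. So the medians of $u$ are $O_P(1)$, and shifting by one of them preserves the bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:err}]
(i) Use $\E\,\omega_k(x)^2\leq\|k(x,\cdot)\|_{L^2(s)}^2/N$, independence of the samples and Jensen's inequality.

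(ii) The $L^1$-bound is immediate. The $L^2$-bound holds because $\U(k)$ is an average of $nm$ uncorrelated doubly centered terms (it vanishes in the one-sample case). Splitting $k$ at the level $N^{3/2}\|k\|_{L^{4/3}}$ and using these two bounds gives $\E|\U(k)|\leq5\|k\|_{L^{4/3}}/\sqrt N$. Also, $\U(k)=\ip{\omega_k}{\hr-r}$ gives $\E|\U(k)|\leq2[k]_1/\sqrt N$. In either norm, $k$ is the limit of its bounded truncations, for which $\U=O_P(N^{-1})$.

(iii) Let $I:=\int(w^2\wedge1)\dd(\hr\otimes\hs)$. Since $we^w-e^w+1\geq(w^2\wedge1)/4$, we have $I\leq4D/\varepsilon+(\hr\otimes\hs)(\xi<\varepsilon)$. For each $y$, the set where $u(x)v(y)\geq0$ has $\hr$-measure at least $1/2$. Hence $\||v|\wedge1\|_2^2\leq2I$. The triangle inequality then gives $\||u|\wedge1\|_2^2\leq6I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cell}]
For (i), integrate \eqref{eq:cyc} over $(x',y')\in Q$ with respect to $\rho\otimes\sigma$. In particular $\xi\leq e^\kappa p_Q/\pi(Q)$ almost everywhere on $Q$. With $g:=\int k^2\xi\one_Q\dd s$ this gives
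\[
\|(k\xi\one_Q)(x,\cdot)\|_{L^2(s)}\leq\big(e^\kappa p_Q(x)g(x)/\pi(Q)\big)^{1/2}.
\]
Let $1/\theta^*=1/\theta-1/2$. Since $p_Q\leq1$ and $\theta^*\geq2$, we have $\|\sqrt{p_Q}\|_{L^{\theta^*}(r)}\leq\pi(Q)^{1/\theta^*}$. H\"older's inequality and symmetry give (ii).
\end{proof}

\section{Proofs for Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:valuesharp}]
If $q<4$, let $s$ be the point mass at $0$, and let $r$ have a finite $q$-th and an infinite fourth moment. The empirical value is then a mean of i.i.d.\ variables of infinite variance, so it is not tight at rate $\sqrt n$.

Now let $4\leq q<q'<d$. Put $\pi_{xy}:=g_xg_ye^{-|x-y|^2}$, where $g_x$ is proportional to $(1+|x|)^{-(d+q')/2}$ and $\pi$ has mass one. Its marginals $r=s$ satisfy $r_x\asymp g_x^2$, so they have finite $q$-th moments. By Proposition~\ref{prop:dual}, $\pi$ is their EROT plan. Moreover $\xi_{xy}\asymp e^{-|x-y|^2}/(g_xg_y)$, and $\alpha=\beta=\log(g/r)$ is square integrable. By \eqref{eq:D} it suffices to show that $\sqrt n(D-\U(\xi))$ is not tight. Let $R:=n^{1/(d+q')}$, so that $R^{-q'}=R^d/n$ and $\sqrt nR^{-q'}\to\infty$.

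We have $\sum_y\xi_{xy}^2r_xs_y\leq C$ for every $x$. Splitting $\xi$ at $|x|=R^{3/2}$, Lemma~\ref{lem:err}(ii) gives
\[
\E|\U(\xi)|\leq C\big(R^{3d/4}/n+R^{-3q'/2}\big)=o(R^{-q'}).
\]
Jensen's inequality in $y$ gives $D\geq\ip{\omega-\log(1+\omega)}\hr\geq\hr(1+\omega\leq1/2)/6$. Since $n\hs_y$ is an integer,
\[
\E\sqrt{1+\omega(x)}\leq\sum_y\sqrt{\xi_{xy}/n}\;ns_y\leq C\sqrt n\,g_x.
\]
So for a large constant $K$ we have $\mathbb P(1+\omega(x)>1/2)\leq1/8$ on $E:=\{|x|\geq KR\}$. By independence and Markov's inequality, $\hr(E\cap\{1+\omega>1/2\})\leq r(E)/4$ with probability at least $1/2$. Also $nr(E)\asymp R^d\to\infty$, so $\hr(E)\geq r(E)/2$ with probability tending to one. Hence $D\geq r(E)/24\asymp R^{-q'}$ with probability at least $1/2-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plansharp}]
\emph{Step 1 - Construction.} For $g\geq0$ on $\Z^2$ with $g_0\geq1$ and $\sum g\leq2$, let $\pi^g_{xy}:=g_xg_ye^{-|x-y|^2}/Z$ with normalizing constant $Z\in[1,4]$. Let $r^g$ be its marginal. If $r^g$ has a second moment, then $\pi^g$ is the EROT plan for $(r^g,r^g)$. The map $g\mapsto\pi^g$ is continuous in $\ell^1$.

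We build $g$ as an increasing limit of functions $g^k$ with finite supports $F_k$, and define $\eta$ on $F_k^2$ at stage $k$. Start with $g^0=\one_{\{0\}}$ and $\eta(0,0)=0$. At stage $k$ take a large integer $R=R_k\geq8^k$ with $F_{k-1}\subseteq\{|x|\leq R/4\}$. Set
\[
h=h_k:=(R\Lambda(R))^{-1/2},\qquad L:=\lceil R^2/h\rceil,\qquad z=z_k:=(0,R).
\]
For large $R$ we have $2L\leq\Lambda(R)\leq e^R$ and $h\geq e^{-R}$. Let $P$ be the lattice path with straight segments $0\to(L,0)\to(L,R)\to z$. It has at most $2e^R$ points. Put
\[
g^k:=g^{k-1}+e^{-3R}\one_P+h\one_{\{z\}},
\]
and write $\pi^k,r^k$ for the associated plan and marginal. The added mass tends to zero as $R\to\infty$.

\emph{Step 2 - A long current.} Let $\theta$ minimize $\sum\theta^2/\pi^k$ among the arrays on $F_k^2$ with first marginal $\one_{\{z\}}-\one_{\{0\}}$ and second marginal zero. This is the unit current of electrical network theory \citep{lp}. By Lagrange's rule, $\theta/\pi^k=f\oplus f'$ for some $f,f'$. Summing $\theta$ against $\one\{f(x)>t\}-\one\{-f'(y)>t\}$ gives a sum of non-negative terms whose value is at most one. Varying $t$ shows that $|\theta|\leq1$.

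If $x_0,x_1,\dots$ are the successive points of $P$, then $\sum_{i\geq1}(\one_{\{(x_i,x_i)\}}-\one_{\{(x_{i-1},x_i)\}})$ is a competitor. Hence $\sum\theta^2/\pi^k\leq Ce^{7R}$, and by the Cauchy--Schwarz inequality
\[
\sum_{|x-y|>R/4}|\theta_{xy}|\leq\big(Ce^{7R-R^2/16}\big)^{1/2}\leq1/3
\]
for large $R$. Define $\Phi(i,j):=i$ if $j\leq R/2$, and $\Phi(i,j):=2L-i$ otherwise. On $F_k$ we have $|\Phi(x)-\Phi(y)|\leq3L$. If $|x-y|\leq R/4$, then $|\Phi(x)-\Phi(y)|\leq R/4$, because such a pair can straddle the height $R/2$ only on the vertical segment, where $\Phi=L$. Therefore
\[
2L=\sum_{x,y}\theta_{xy}(\Phi(x)-\Phi(y))\leq\frac R4\sum|\theta|+L.
\]
Define $\eta:=\sign\theta$ on $F_k^2\setminus F_{k-1}^2$. For large $R$ we get $\sum\eta\theta\geq4L/R-2(\#F_{k-1})^2\geq R/h$.

\emph{Step 3 - Failure of tightness.} Let $\phi,\psi$ solve \eqref{eq:poisson} for $\pi^k$ and $\eta$. Since $\theta/\pi^k$ is a direct sum, $\phi(z)-\phi(0)=\sum\eta\theta\geq R/h$. Thus $\Var_{r^k}\phi\geq r^k_0r^k_z(R/h)^2\geq R^2/16$. By Theorem~\ref{thm:plan} in setting (P1), there is $n_k\geq k$ such that, for samples of size $n_k$ from $r^k$,
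\[
\mathbb P\big(\sqrt{n_k}\,|\ip\eta{\hp-\pi^k}|>k\big)\geq1/2.
\]
We require the total mass added after stage $k$ to be at most $h_k$, and so small that $\pi:=\pi^g$ satisfies $\|\pi-\pi^k\|_{\ell^1}\leq1/(16n_k)$. The $2n_k$ observations from $r:=r^g$ and from $r^k$ can then be coupled to agree with probability at least $7/8$. Hence, under $r$, we have $\mathbb P(\sqrt{n_k}\,|\ip\eta{\hp-\pi}|>k-1)\geq3/8$ for every $k$.

\emph{Step 4 - Tails.} We have $r_x\leq g_x\sum_yg_ye^{-|x-y|^2}\leq2g_x$. On the $k$-th path, $|x|\leq\Lambda(R_k)$ and so $\Lambda(|x|)\leq e^{R_k}$. The term $e^{-3R_k}\one_P$ of $g$ therefore contributes at most $4e^{-R_k}$ to $\sum\Lambda(|x|)r_x$. Furthermore,
\[
\sum_yg_ye^{-|z_k-y|^2}\leq2e^{-R_k^2/2}+2e^{-2R_k}+2h_k\leq4h_k.
\]
So the term $h_k\one_{\{z_k\}}$ contributes at most $4h_k^2\Lambda(R_k)=4/R_k$. Both bounds are summable in $k$.
\end{proof}

\section{Proofs for Section~\ref{sec:sens}}\label{app:sens}

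\subsection{Square Integrable Densities}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
\emph{Step 1 - Marginal errors.} By Lemma~\ref{lem:err}(i), $\|\omega\|_2+\|\omega'\|_2=O_P(N^{-1/2})$. For fixed $K$, Hoeffding's inequality and a union bound give $\|\omega_{\xi\wedge K}\|_\infty=o_P(1)$. On the other hand, $\E\|\omega_{(\xi-K)_+}\|_\infty^2\leq(n/m)\|(\xi-K)_+\|_{L^2(r\otimes s)}^2$. Letting $K\to\infty$ and using symmetry, we get $\|\omega\|_\infty+\|\omega'\|_\infty=o_P(1)$.

\emph{Step 2 - Spectral gap.} The kernel $\xi-1$ defines a compact operator $L^2(s)\to L^2(r)$, whose bilinear form is the covariance under $\pi$. Its norm $\varsigma\leq1$ is attained. If $\varsigma=1$, then $f(X)=g(Y)$ holds $\pi$-almost surely for some non-constant $f,g$. This is impossible since $\xi>0$. So $\varsigma<1$.

Truncate the singular value decomposition as $\xi-1=\sum_{i\leq I}\varsigma_if_i\otimes g_i+k$, with $\|k\|_{L^2(r\otimes s)}<(1-\varsigma)/3$. By the law of large numbers, the empirical Gram matrices of $(f_i)$ and $(g_i)$ tend to the identity, and $\|k\|_{L^2(\hr\otimes\hs)}\to\|k\|_{L^2(r\otimes s)}$ in probability. With probability tending to one, $\xi-1$ therefore has norm at most $(1+\varsigma)/2$ as an operator $L^2(\hs)\to L^2(\hr)$. Given $f,g$, shift them so that $\ip f\hr=0$ and expand the square. Together with Step 1 we obtain, with probability tending to one,
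\begin{equation}\label{eq:gap}
\int(f\oplus g)^2\dd\tp\geq\frac{1-\varsigma}4\int(f\oplus g)^2\dd(\hr\otimes\hs)\qquad\text{for all }f,g.
\end{equation}
The same expansion for $(\pi,r,s)$ proves the closedness assertion.

\emph{Step 3 - Rates.} Let $\Psi$ be the odd function with $\Psi(t)=\min(t,\sqrt t)$ for $t\geq0$. It is increasing and subadditive on $[0,\infty)$, so $|\Psi(u)\oplus\Psi(v)|\leq2|\Psi(w)|$. Also $\Psi(w)^2\leq2w(e^w-1)$. Since $\Psi(u)$ has median zero, \eqref{eq:gap} and the argument for Lemma~\ref{lem:err}(iii) give
\[
H:=\|\Psi(u)\|_2^2+\|\Psi(v)\|_2^2\leq CJ.
\]
If $|\omega|\leq\varepsilon$, then $|u\omega|\leq\varepsilon\Psi(u)^2+\omega^2/\varepsilon$, and likewise for $v$. With $\varepsilon=1/(2C)$, identity \eqref{eq:J} and Step 1 yield $H+J=O_P(N^{-1})$. Each sample point has mass at least $1/n$ or $1/m$. Hence $\|u\|_\infty+\|v\|_\infty=O_P(1)$, and so $\|u\|_2^2+\|v\|_2^2=O_P(1)H$. The bound for $e^w-1$ follows from $|e^w-1|\leq e^{|w|}|w|$ and Step 1.
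\end{proof}

\subsection{Remainder for the Value}

For $S\subseteq\XC\times\YC$ write $\omega_S:=\omega_{\xi\one_S}$ and $\omega_S':=\omega'_{\xi\one_S}$. Then $\tp|_S$ has marginals $(p_S+\omega_S)\hr$ and $(p_S'+\omega_S')\hs$. The set function
\[
D_S:=\ip{up_S}\hr+\ip{vp_S'}\hs-\int_S(e^w-1)\dd\tp
\]
is countably additive, and $D_{\XC\times\YC}=D$.

\begin{proof}[Proof of Proposition~\ref{prop:D} under (V2)]
Since $a\oplus b\geq2$, condition (V2) gives $[\xi]_1<\infty$. By Lemma~\ref{lem:pot} we can choose $C$ so that $A:=a-\alpha+C\geq1$ and $B:=b-\beta+C\geq1$. As $A\oplus B\leq a\oplus b-\log\xi+2C$, we have
\[
\{A\oplus B>2t+2C\}\subseteq\{a\oplus b>t\}\cup\{\xi<e^{-t}\}.
\]
So the layers $S_k:=\{2^{k-1}\leq A\oplus B<2^k\}$ satisfy $\sum_k2^k[\xi\one_{S_k}]_1<\infty$.

On $S=S_k$ we have $u,v\leq T:=2^k+C_n$. Let $\bar u:=\max(u,-T-1)$ and $\bar v:=\max(v,-T-1)$. Then $\bar u\oplus\bar v+1\leq e^w$ on $S$, because the left-hand side is either $w+1$ or non-positive. Since $u\leq\bar u$ and $v\leq\bar v$, this gives $D_S\leq-\ip{\bar u\omega_S}\hr-\ip{\bar v\omega_S'}\hs$. Where $\omega_S\neq0$ we have $|\bar u|\leq(T+1)(|u|\wedge1)$, and similarly for $\bar v$. Hence
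\[
D\leq(C_n+2)\sum_k2^k\Big(\big\|(|u|\wedge1)\,\omega_{S_k}\big\|_1+\big\|(|v|\wedge1)\,\omega'_{S_k}\big\|_1\Big).
\]
By Lemma~\ref{lem:err}(i), $\sqrt N$ times the $k$-th summand has expectation at most $2^k[\xi\one_{S_k}]_1$. So $D=O_P(N^{-1/2})$, and Lemma~\ref{lem:err}(iii) applies. For fixed $k$, split $\xi\one_{S_k}$ into a bounded kernel and a kernel of small norm $[\,\cdot\,]_1$. The Cauchy--Schwarz inequality for the bounded part shows that the $k$-th summand is $o_P(N^{-1/2})$. The summable bound on the expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D} under (V3)]
Here $\Gamma=2(x-x')\cdot(y-y')$. The unit cubes $Q=(i,j)+[0,1)^{2d}$ with $i,j\in\Z^d$ are $2d$-cells, and we set $z_Q:=i+j$. Cubes with $\pi(Q)=0$ almost surely contribute nothing and are discarded.

\emph{Step 1 - Summability.} Suppose $z_Q=z_{Q'}$. Then $\Gamma\leq6d-|i-i'|^2$ for $(x,y)\in Q$ and $(x',y')\in Q'$. Integrating \eqref{eq:cyc} gives $\pi(Q)\pi(Q')\leq e^{6d-|i-i'|^2}$. Let $M_z$ be the largest mass of a cube with $z_Q=z$, attained at $i=i_z$. Every such cube then has $\pi(Q)\leq\min(M_z,e^{3d-|i-i_z|^2/2})$. Choose $d/(q+d)<\theta<1/2$. Since $\sum_zM_z(1+|z|)^q<\infty$, H\"older's inequality yields
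\begin{equation}\label{eq:sum}
\sum_Q\sqrt{\pi(Q)}\log\frac e{\pi(Q)}\leq C\sum_zM_z^\theta<\infty.
\end{equation}
In particular $[\xi]_1<\infty$ by Lemma~\ref{lem:cell}(ii).

\emph{Step 2 - A potential on $\Z^d$.} For arbitrary $Q=A\times B$ and $Q'=A'\times B'$ we have $\Gamma\leq|x+y-x'-y'|^2/2\leq|z_Q-z_{Q'}|^2+4d$. Integrating \eqref{eq:cyc} over $y\in B$ and $x'\in A'$ gives
\[
p_Q(x)\,p'_{Q'}(y')\leq e^{|z_Q-z_{Q'}|^2+4d}\,\xi(x,y').
\]
Put $U_Q:=\log\ip{e^up_Q}\hr$ and $V_Q:=\log\ip{e^vp'_Q}\hs$. Since $e^w\tp$ has mass one, we obtain $U_Q+V_{Q'}\leq|z_Q-z_{Q'}|^2+4d$.

Let $P_l$ round each coordinate towards zero to a multiple of $2^l$. Then
\[
\varrho(z,z'):=16d\sum_{l\geq0}4^l\,\one\{P_lz\neq P_lz'\}
\]
is a metric on $\Z^d$ with $\varrho(z,z')\geq|z-z'|^2$. The function $t(z):=\inf_{Q'}(\varrho(z,z_{Q'})-V_{Q'})$ is therefore finite and $1$-Lipschitz for $\varrho$, and
\begin{equation}\label{eq:t}
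U_Q-4d\leq t(z_Q)\leq-V_Q\qquad\text{for all }Q.
\end{equation}

\emph{Step 3 - One cube.} Let $\Delta_S:=\ip{p_S}\hr-\ip{p_S'}\hs$, so that $\E|\Delta_S|\leq\sqrt{\pi(S)/N}$. Fix $Q$ and write $\mu:=\pi(Q)$ and $t:=t(z_Q)$. We claim that
\begin{equation}\label{eq:local}
D_Q\leq t\Delta_Q+Z_Q,\qquad Z_Q\geq0,\qquad\E Z_Q\leq C\sqrt{\mu/N}\log(e/\mu).
\end{equation}
Let $\mathcal E:=\ip{\omega_Q^2/p_Q}\hr+\ip{(\omega_Q')^2/p_Q'}\hs$, the integrals being taken over the sides of $Q$. The bound $\xi\leq e^{2d}p_Q/\mu$ on $Q$ gives $\E\,\omega_Q(x)^2\leq Cp_Q(x)^2/(N\mu)$. With its symmetric version we get $\E\mathcal E\leq C/N$.

Set $f:=\min(1,p_Q/(p_Q+\omega_Q))$, with $f=1$ where the denominator vanishes, and define $f'$ likewise. The measure $\gamma:=(f\otimes f')\tp|_Q$ has marginals $(p_Q-h)\hr$ and $(p_Q'-h')\hs$, where $h,h'\geq0$ and $\ip h\hr-\ip{h'}\hs=\Delta_Q$. The mass of $\tp|_Q-\gamma$ is at most $\|\omega_Q\|_1+\|\omega_Q'\|_1$. Since $\int w\dd\gamma\leq\int(e^w-1)\dd\gamma$,
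\[
D_Q\leq t\Delta_Q+\|\omega_Q\|_1+\|\omega_Q'\|_1+\ip{(u-t)h}\hr+\ip{(v+t)h'}\hs.
\]
Here $h=(\omega_Q)_-+h_2$ with $h_2=f\int\one_Q\,\xi(1-f')\dd\hs$. By the Cauchy--Schwarz inequality, $h_2^2\leq p_Q\int\one_Q\,\xi(1-f')^2\dd\hs$. Thus $\ip{h_2^2/p_Q}\hr\leq\ip{(\omega_Q')^2/p_Q'}\hs$, and so $\ip{h^2/p_Q}\hr\leq2\mathcal E$. Next use $u-t\leq\log(1/\mu)+(u-t+\log\mu)_+$, the inequality $y_+^2\leq e^y$ and \eqref{eq:t}. They give
\[
\ip{(u-t)h}\hr\leq\sqrt{2\mathcal E}\Big(\log(1/\mu)\sqrt{\ip{p_Q}\hr}+e^{2d}\sqrt\mu\Big).
\]
The term with $h'$ is treated in the same way. Hence \eqref{eq:local} holds with
\[
Z_Q=C\sqrt{\mathcal E}\,\big(\ip{p_Q}\hr+\ip{p_Q'}\hs+\mu\big)^{1/2}\log(e/\mu).
\]

\emph{Step 4 - Summation.} Let $F$ be a finite union of cubes. Let $S_{l,\zeta}$ be the union of the cubes with $P_lz_Q=\zeta$. In the expansion $t(z)-t(0)=\sum_l(t(P_lz)-t(P_{l+1}z))$, the $l$-th term depends only on $P_lz$, is bounded by $C4^l$, and vanishes if $P_lz=0$. Summing \eqref{eq:local} therefore gives
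\begin{equation}\label{eq:chain}
D_{F^c}\leq t(0)\Delta_{F^c}+\sum_{Q\subseteq F^c}Z_Q+C\sum_{l\geq0}4^l\sum_{\zeta\neq0}|\Delta_{S_{l,\zeta}\setminus F}|.
\end{equation}
The rearrangement is justified because $\E\sum_Q(1+|z_Q|^2)|\Delta_Q|<\infty$. Since $q>d$,
\[
\sum_{\zeta\neq0}\sqrt{\pi(S_{l,\zeta})}\leq\Big(\sum_Q|z_Q|^q\pi(Q)\Big)^{1/2}\Big(\sum_{\zeta\in2^l\Z^d\setminus\{0\}}|\zeta|^{-q}\Big)^{1/2}\leq C2^{-lq/2}.
\]
Since $q>4$, this is summable against $4^l$.

Take $F=\emptyset$, for which $\Delta_{F^c}=0$. With \eqref{eq:sum} we get $D=O_P(N^{-1/2})$. By Lemma~\ref{lem:err}(iii), $U_Q$ and $V_Q$ are then bounded below in probability for each fixed $Q$. So $t(0)=O_P(1)$ by \eqref{eq:t}. Moreover $\|u\|_2+\|v\|_2=o_P(1)$, because $\|u\|_{q/2}+\|v\|_{q/2}=O_P(1)$ and $q/2>2$. For fixed $F$ the kernel $\xi\one_F$ is essentially bounded, so
\[
D_F\leq-\ip{u\omega_F}\hr-\ip{v\omega'_F}\hs=o_P(N^{-1/2}).
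\]
Finally let $F$ increase to the union of all cubes. By dominated convergence, $\sqrt N$ times the expectations of $|\Delta_{F^c}|$ and of the last two terms in \eqref{eq:chain} tend to zero, uniformly in $n$. This proves $D=o_P(N^{-1/2})$.
\end{proof}

\subsection{Projection and Remainder for the Plan}

Applying \eqref{eq:half} at $\Lambda^{-1}(t)$ shows that
\begin{equation}\label{eq:half2}
\Lambda(\log\Lambda(t))\geq t\quad\text{for all large }t.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
\emph{Step 1 - Level sets.} Suppose direct sums converge $\rho\otimes\sigma$-almost everywhere to $h$. By Fubini's theorem, $h(x,y)=h(x,y_0)+h(x_0,y)-h(x_0,y_0)$ almost everywhere for a suitable $(x_0,y_0)$. As $\xi>0$, the direct sums form a closed subspace of $L^2(\gamma)$, and the projection exists. Shift it so that $0$ is a $\sigma$-median of $\psi$.

Let $S_t$ be the set of pairs for which exactly one of $\phi(x)$ and $-\psi(y)$ exceeds $t$. Then $\int\one_{S_t}\dd t=|\phi\oplus\psi|$. The direct sum $\one\{\phi>t\}-\one\{-\psi>t\}$ equals $\one_{S_t}\sign(\phi\oplus\psi)$. Orthogonality thus gives
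\begin{equation}\label{eq:cut}
\int_{S_t}|\phi\oplus\psi|\dd\gamma\leq\int_{S_t}\Theta\dd\gamma.
\end{equation}

\emph{Step 2 - Most levels are rarely crossed.} Fix $L\geq1$ and put $T:=8e^{2\kappa}L$. For each $j\leq L$ with $\gamma(Q_j)>0$, choose medians $m_j$ of $\phi$ and $m_j'$ of $-\psi$ under $\gamma|_{Q_j}/\gamma(Q_j)$. Let $G\subset\R$ be the closed $T$-neighborhood of these medians and of $0$. Its length is $|G|\leq CL^2$.

Let $t\notin G$, and let $\nu$ be the product of the marginals of $\gamma|_{Q_j}/\gamma(Q_j)$. We claim that
\[
\nu\big(S_t\cap\{|\phi\oplus\psi|\geq T\}\big)\geq\nu(S_t)/4.
\]
Suppose both medians lie below $t$. Then the event on the left contains the disjoint events $\{\phi>t,-\psi\leq m_j'\}$ and $\{\phi\leq m_j,-\psi>t\}$. Their total probability is at least $(\nu(\phi>t)+\nu(-\psi>t))/2\geq\nu(S_t)/2$. The case where both lie above $t$ is symmetric. If they lie on opposite sides, say $m_j<t<m_j'$, then the event contains $\{\phi\leq m_j,-\psi\geq m_j'\}$, which has probability at least $1/4$. This proves the claim.

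By Lemma~\ref{lem:cell}(i) it follows that $\int_{S_t\cap Q_j}|\phi\oplus\psi|\dd\gamma\geq2L\,\gamma(S_t\cap Q_j)$. Since $\{\Theta\leq L\}\subseteq\bigcup_{j\leq L}Q_j$, inequality \eqref{eq:cut} yields
\[
2L\,\gamma(S_t\cap\{\Theta\leq L\})\leq L\,\gamma(S_t\cap\{\Theta\leq L\})+\int_{S_t\cap\{\Theta>L\}}\Theta\dd\gamma.
\]
Consequently
\begin{equation}\label{eq:rare}
\gamma(S_t)\leq2\int_{S_t\cap\{\Theta>L\}}\Theta\dd\gamma\qquad\text{for all }t\notin G.
\end{equation}

\emph{Step 3 - Proof of (i).} Let $L$ be large and $A:=\Lambda(L^{26})$. For $t\notin G$, \eqref{eq:rare} gives $\gamma(S_t)\leq2M/A^2$. With \eqref{eq:half2} we obtain
\[
(\rho\otimes\sigma)(S_t)\leq A\gamma(S_t)+(\rho\otimes\sigma)(\xi<1/A)\leq\frac{2M}A+\frac M{\Lambda(\log A)}\leq\frac{3M}{L^{26}}.
\]
Choose $t\in(0,|G|+1]\setminus G$. Since $\sigma(-\psi>t)\leq1/2$, both $\rho(\phi>t)$ and $\sigma(-\psi>t)$ are at most $2(\rho\otimes\sigma)(S_t)$. Negative levels are treated in the same way. Thus $\rho(|\phi|>CL^2)+\sigma(|\psi|>CL^2)\leq CML^{-26}$ for all large $L$, which implies (i).

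\emph{Step 4 - Proof of (ii).} Let $\Upsilon(y):=\int_0^y\one_G(t)\dd t$, $\phi_L:=\Upsilon(\phi)$ and $\psi_L:=-\Upsilon(-\psi)$. The pointwise assertions are immediate. Moreover $|R_L|=\int_{\R\setminus G}\one_{S_t}\dd t\leq|\phi\oplus\psi|$, so $\|R_L\|_{L^2(\gamma)}\leq\|\Theta\|_{L^2(\gamma)}$. Integrating \eqref{eq:rare} in $t$ gives
\[
\|R_L\|_{L^1(\gamma)}\leq2\int_{\{\Theta>L\}}\Theta\,|\phi\oplus\psi|\dd\gamma\leq2\|\Theta\one_{\{\Theta>L\}}\|_{L^2(\gamma)}\|\Theta\|_{L^2(\gamma)}.
\]
Interpolation between these two bounds proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
(i) Lemma~\ref{lem:cell}(ii) and H\"older's inequality give $[k\xi\one_{Q_j}]_{3/2}\leq C\pi(Q_j)^{1/12}\|k\|_{L^{12}(\pi)}$. This is summable, since $\iota$ has all moments under $\pi$.

We may take $a,b$ moderate. By Lemma~\ref{lem:pot}, the functions $\alpha$, $\beta$ and $\log\xi$ are then moderate. For any moderate $H$ and any $K$, the function $\Lambda(|H|^K)^K$ is dominated by an integrable direct sum. Hence
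\begin{equation}\label{eq:mod}
\sup_n\E\int\Lambda(|H|^K)^K\dd\big(\pi+\tp+\hp+r\otimes s+\hr\otimes\hs\big)<\infty.
\end{equation}
This proves the assertion on $M$.

(ii) By Lemma~\ref{lem:pot}, $\|u\|_K+\|v\|_K=O_P(1)$ for every $K$. By (i) and Lemma~\ref{lem:err}(i), $\|\omega\|_{3/2}+\|\omega'\|_{3/2}=O_P(N^{-1/2})$. The bound $\int|u|^3\dd\tp\leq\|u\|_9^3\|1+\omega\|_{3/2}$ and its analogue for $v$ give $\|w\|_{L^3(\tp)}=O_P(1)$. By \eqref{eq:J},
\begin{equation}\label{eq:Jbound}
D\leq J\leq(\|u\|_3+\|v\|_3)\,O_P(N^{-1/2})=O_P(N^{-1/2}).
\end{equation}
Let $\tau:=\Lambda^{-1}(N)=L^4$. Then $N^{-1/4}=O(\tau^{-6})$, because $\Lambda$ is superpolynomial. By \eqref{eq:mod} for $H=4\log\xi$ and by \eqref{eq:half2},
\[
(r\otimes s)(\xi<N^{-1/4})\leq C\Lambda(\log N)^{-6}\leq C\tau^{-6}.
\]
Lemma~\ref{lem:err}(iii) with $\varepsilon=N^{-1/4}$ now gives $\||u|\wedge1\|_2+\||v|\wedge1\|_2=O_P(\tau^{-3})$. Since $\|u\|_3^3\leq\||u|\wedge1\|_2\,\|1+|u|^3\|_2$, and likewise for $v$, we obtain $\|u\|_3+\|v\|_3=O_P(\tau^{-1})$.

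(iii) On $\{\Theta>L\}$ we have $\Lambda(\Theta^4)\geq N$, so the first assertion follows from \eqref{eq:mod}. Inserting the last bound of (ii) into \eqref{eq:Jbound} gives $J=O_P(N^{-1/2}L^{-4})$. Finally, $e^w-1-w\leq e^w+|w|$ yields
\[
\int(\Theta+L^2)(e^w-1-w)\dd\tp\leq2L^2J+\int_{\{\Theta>L\}}\Theta\dd\hp+\int_{\{\Theta>L\}}\Theta|w|\dd\tp.
\]
The first term is $o_P(N^{-1/2})$. So are the other two, by the first assertion, (ii) and H\"older's inequality.
\end{proof}

\end{document}
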